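\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cb}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\bx}{\mathbf x}
\newcommand{\ep}{\varepsilon}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\si}{\sigma}
\newcommand{\ls}{\lesssim}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{center}
{\large\textbf{Global flows for the Navier--Stokes equations\\ with nonlinear rough noise}}
\end{center}
\begin{center}
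Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

{\small\noindent\textbf{Abstract:} We study the Navier--Stokes equations on the two-dimensional torus with the force $\sum_i f_i(\xi,u(\xi))\,dx^i$, where the $f_i$ are bounded and smooth and $x$ generates a $2$-rough path. We prove global existence, uniqueness and continuity of the solution for all initial conditions of finite energy. If $x$ has L\'evy's modulus of continuity, nothing more is required of the $f_i$. As a consequence, the It\^o and Stratonovich equations with a pointwise nonlinear noise generate a locally Lipschitz, compact random dynamical system on $L^2$. Every H\"older exponent above $1/3$ is allowed if the derivatives of the $f_i$ decay like $|u|^{-1/2}$.}

\section{Introduction}

A pathwise theory of a stochastic PDE solves the equation for all initial conditions at once, on a single set of noise realizations, and so produces a flow. The difficulty is to do this for all times. For the equation $dy=Ay\,dt+f_i(y)\,dx^i$, with $f_i$ acting by composition and $x$ a $\ga$-H\"older rough path, $\ga>1/3$, local solutions were built in \cite{DGT} and global ones by Deya \cite{Deya}, who adapted the method of Davie \cite{Davie}. The local theory is now very general \cite{GH,GHN}. Global results are available for drifts of linear growth \cite{HN} and for scalar equations, where a maximum principle can be used \cite{CFW}. For scalar equations they have recently reached the whole subcritical regime \cite{ES,SS}.

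The basic example with a superlinear drift and no maximum principle is the two-dimensional Navier--Stokes system. With the same type of noise, it reads
\begin{equation}\label{eq-intro}
du+(u\cdot\nabla u+\nabla p)\,dt=\nu\Delta u\,dt+\sum_i f_i(\xi,u)\,dx^i,\qquad \operatorname{div}u=0,\qquad \xi\in\T .
\end{equation}
When $x$ is a Brownian motion, It\^o calculus gives a global solution for each initial condition \cite{CM}, outside a null set which depends on that condition. Whether parabolic It\^o equations with nonlinear noise generate a flow is a question that goes back at least to \cite{Fla}. For the Navier--Stokes system, flows are known for additive or linear noise \cite{CF,MZ} and for transport noise, which conserves energy \cite{HLN}. The work closest to ours is \cite[Section 6.1]{GHN}, which treats a bounded smooth nonlinearity and obtains solutions up to a possible explosion time.

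We show that there is no explosion. More precisely:
\begin{itemize}
\item[(i)] For almost every Brownian path, \eqref{eq-intro} has a unique global solution for \emph{every} $u_0\in L^2$, and the solutions form a locally Lipschitz, compact cocycle. The $f_i$ are arbitrary bounded smooth functions with bounded derivatives, and they may be infinitely many. No smallness, smoothing or commutation is assumed.
\item[(ii)] The result is deterministic. Besides the rough path bounds, the only property of Brownian motion that it uses is L\'evy's modulus of continuity.
\item[(iii)] It extends to the whole range $\ga>1/3$ of \cite{Deya}, and thus to fractional Brownian motion with $H>1/3$, if the derivatives of the $f_i$ have a mild decay.
\end{itemize}
To our knowledge these statements are new. We have not been able to compare the hypotheses of (iii) with those of the recent preprint \cite{LM} on locally monotone equations with fractional noise.

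Here is the idea in the Brownian case, up to logarithms. We must bound the work $\int\!\!\int u\cdot f_i(\xi,u)\,d\xi\,dx^i$. Consider the region where $|u|\approx\rho$, and smooth $x$ at the time scale $1/\la$. The smooth part contributes $\la^{1/2}\rho$ times the area of the region. After an integration by parts in time, the other part contributes $\la^{-1/2}\rho$ times the dissipation. We are forced to take $\la\approx\rho^2$, and the total cost is then $\int|u|^2d\xi$, which is exactly the largest rate that the energy can afford. So \emph{each dyadic level of the velocity is given its own time scale}. This yields an inequality of the type $E'\ls E\log E$ for the energy.

The integration by parts creates terms of higher order. They contain the Leray projector, which is unbounded on $L^\infty$, so that they cost a small power of $\|\nabla u\|_\infty$. We make this loss harmless by proving first that all norms of $u$ are bounded by a \emph{polynomial} in the energy.

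Several ingredients are borrowed. Correcting a functional in order to remove a fast oscillation is the perturbed test function method \cite{Kus}. Strongly damped Ornstein--Uhlenbeck correctors appear in \cite{CF}. A cut-off depending on the energy, combined with a logarithmic Gronwall argument, is used in \cite{HR} for an additive singular noise. Our local theory rests on a flow transformation as in \cite{CFO} and on the parameter trick of \cite{Ang}.

Section \ref{sec:int} contains the assumptions and the main results, and Section \ref{sec:prel} the tools. Global smooth solutions are constructed in Section \ref{sec:exi}. In Section \ref{sec:uni} we prove their stability in $L^2$ and deduce the theorems. Appendix A establishes the expansion on which the three main estimates rest, and Appendix B deals with random drivers.

We work on $[0,1]$. Longer intervals follow by concatenation. Repeated indices are summed, and $C_b^\infty$ is the space of smooth functions which are bounded together with all their derivatives.

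\section{Interpretation of the equation}\label{sec:int}

\subsection{Assumptions}
Let $\T=\R^2/\mathbb Z^2$ and $\nu>0$. The noise is indexed by a finite or countable set $I$. Vectors and tensors indexed by $I$ are measured in the $\ell^1$ norm. We write $\delta x_{ts}=x_t-x_s$, and we fix
$$1/3<\ga<1/2,\qquad \ga\le\beta\le1/2,\qquad \varpi(\ell):=\big(\ell\log(e/\ell)\big)^\beta\quad(0<\ell\le1).$$

\noindent\textbf{Assumption (X)$_{\ga,\beta}$:} $\bx=(x,\bx^2)$ is a weakly geometric rough path, that is,
$$\bx^{2,ij}_{t''t}-\bx^{2,ij}_{t''t'}-\bx^{2,ij}_{t't}=\delta x^i_{t''t'}\,\delta x^j_{t't},\qquad \bx^{2,ij}_{ts}+\bx^{2,ji}_{ts}=\delta x^i_{ts}\,\delta x^j_{ts},$$
and
$$\|\bx\|:=\sup_{0\le s<t\le1}\Big\{\frac{|\delta x_{ts}|}{|t-s|^\ga}+\frac{|\bx^2_{ts}|}{|t-s|^{2\ga}}+\frac{|\delta x_{ts}|}{\varpi(t-s)}\Big\}<\infty .$$

\noindent\textbf{Assumption (F)$_\beta$:} $(f_i)_{i\in I}$ is a bounded family in $C_b^\infty(\T\times\R^2;\R^2)$, and for $k\ge0$, $l\ge1$,
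$$|D_\xi^kD_z^lf_i(\xi,z)|\le C_{k,l}\,(1+|z|)^{-\theta},\qquad\theta:=\frac{1-2\beta}{1-\beta}.$$

\noindent\textbf{Application:} Brownian motion satisfies (X)$_{\ga,1/2}$. Then $\theta=0$, and the decay condition is empty. Countable sets $I$ allow for a noise $f(\xi,u)\,W(dt,\xi)$, where $W$ is a Wiener process with rapidly decreasing Fourier coefficients. Any weakly geometric $\ga$-H\"older rough path satisfies (X)$_{\ga,\ga}$, and $\theta<1/2$ in all cases.

\subsection{Notion of solution}
Let $\|\cdot\|_p$ be the $L^p(\T)$ norm and $\|\cdot\|=\|\cdot\|_2$. Let $\cH$ be the space of divergence-free fields in $L^2$, and $P$ the orthogonal projector onto $\cH$. For non-integer $r>0$, $\cb_r$ is the space of divergence-free fields of class $C^r$, with norm $|\cdot|_r$, and $\cb_\infty=\bigcap_r\cb_r$. The operator $P$ commutes with derivatives, and it is bounded on $C^r$ and on $L^p$, $1<p<\infty$. For words $w$ in the alphabet $I$, set
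$$G_\emptyset(u):=u,\qquad G_i(u):=Pf_i(\cdot,u),\qquad G_{wj}:=DG_w\,G_j .$$
To include a deterministic force and the It\^o correction, we fix $g\in C_b^\infty(\T\times\R^2;\R^2)$ and $(c_i)\in\ell^1(I)$, and we set
$$\Gamma(u):=Pg(\cdot,u)+\sum_ic_iG_{ii}(u),\qquad b(u):=\nu\Delta u-P(u\cdot\nabla u)+\Gamma(u).$$
The equation that we solve is
\begin{equation}\label{eq}
du_t=b(u_t)\,dt+G_i(u_t)\,dx^i_t .
\end{equation}
As in \cite{Davie,Deya}, it is interpreted through the size of a remainder, here
$$J^u_{ts}:=\delta u_{ts}-\int_s^tb(u)-G_i(u_s)\,\delta x^i_{ts}-G_{ij}(u_s)\,\bx^{2,ij}_{ts}.$$

\begin{definition}
A \emph{smooth solution} on a compact interval is a continuous path $u$ in $\cb_\infty$ such that $|J^u_{ts}|_{1/2}\le C|t-s|^{3\ga}$ for some $C$. A \emph{solution} is a path $u\in C([0,1];\cH)$ which is a smooth solution on $[s,1]$ for every $s>0$.
\end{definition}

If $x$ is smooth and $\bx^2$ is its iterated integral, this is the classical notion, as one sees by dividing by $t-s$.

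\subsection{Main results}
From now on (X)$_{\ga,\beta}$ and (F)$_\beta$ are in force. Constants may depend on $\nu,\ga,\beta,f,g,(c_i)$ and on an upper bound for $\|\bx\|$.

\begin{theorem}\label{theo-exi}
For every $u_0\in\cH$, Equation \eqref{eq} has a solution starting from $u_0$. It satisfies
$$\sup_{t\le1}\|u_t\|^2+\int_0^1\|\nabla u\|^2\le C(2+\|u_0\|)^{C},\qquad |u_t|_r\le C_r\Big(\frac{2+\|u_0\|}t\Big)^{C_r}$$
for all $r$ and all $t\in(0,1]$.
\end{theorem}

\begin{theorem}\label{theo-uni}
The solution is unique. If $u,\tilde u$ are solutions with $\|u_0\|,\|\tilde u_0\|\le R$, then $\sup_{t\le1}\|u_t-\tilde u_t\|\le C_R\|u_0-\tilde u_0\|$.
\end{theorem}

\begin{theorem}\label{theo-conti}
Suppose that $\bx^n\to\bx$ in the $\ga$-H\"older rough path metric, that $\sup_n\|\bx^n\|<\infty$, and that $u^n_0\to u_0$ in $\cH$. Then the corresponding solutions converge in $C([0,1];\cH)$.
\end{theorem}

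Let now $x^i=q_iB^i$, where $q\in\ell^1(I)$ and the $B^i$ are independent two-sided fractional Brownian motions with Hurst index $H\in(1/3,1/2]$. We realize $x$ on the canonical space, with the shifts $\vartheta_s\omega=\omega_{s+\cdot}-\omega_s$.

\begin{corollary}\label{coro}
Assume \emph{(F)}$_{1/2}$ if $H=1/2$, and \emph{(F)}$_\beta$ for some $\beta\in(1/3,H)$ otherwise. There are a shift-invariant set $\Omega_0$ of full measure and a measurable map $\varphi:\R_+\times\Omega_0\times\cH\to\cH$ such that, for all $\omega\in\Omega_0$:
\begin{itemize}
\item for all $u_0\in\cH$, $\varphi(\cdot,\omega,u_0)$ is the global solution of \eqref{eq} driven by the canonical lift of $\omega$;
\item $\varphi(t+s,\omega,\cdot)=\varphi(t,\vartheta_s\omega,\cdot)\circ\varphi(s,\omega,\cdot)$ for all $s,t\ge0$;
\item for $t>0$, $\varphi(t,\omega,\cdot)$ is Lipschitz on bounded sets and maps them to relatively compact sets.
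\end{itemize}
If $H=1/2$ and $c_i=-q_i^2/2$, then $\varphi(\cdot,\cdot,u_0)$ is a version of the solution of the It\^o equation
\begin{equation}\label{ito}
du=P\big(\nu\Delta u-u\cdot\nabla u+g(\cdot,u)\big)dt+\sum_iq_iPf_i(\cdot,u)\,dB^i .
\end{equation}
The choice $c_i=0$ gives the Stratonovich equation.
\end{corollary}

\subsection{Limits of the method}
Periodicity is used in two ways: $P$ commutes with derivatives, and the convection term conserves enstrophy. We say nothing about no-slip boundary conditions. We do not know whether the decay in (F)$_\beta$ can be dropped when $\beta<1/2$. Finally, our energy bound is not dissipative, and we do not claim the existence of an attractor.

\section{Preliminary results}\label{sec:prel}

\subsection{Rough differential equations}
Let $E$ be a Banach space and $(V_i)$ smooth vector fields on $E$, with derivatives bounded on bounded sets, uniformly in $i$. A solution of $dy=b_t\,dt+V_i(y)\,dx^i$, with $b$ continuous, is a path whose remainder, defined like $J^u$, is $O(|t-s|^{3\ga})$. We use three standard facts. See \cite{Davie,Gub}, \cite[Chapters 4, 7, 8]{FH}, and \cite{CL} for the regularity of flows in Banach spaces.
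\begin{itemize}
\item[(R1)] Solutions obey the usual chain rule, with integrals against $x$ understood as rough integrals. Such an integral is bounded by a constant times the controlled path norm of its integrand.
\item[(R2)] Suppose that $b$ is bounded by $Q\ge1$, and that $V,DV,D^2V$ are bounded by $Q$ on a convex set containing the path. Then the remainder is at most $CQ^{c}|t-s|^{3\ga}$, where $c$ depends only on $\ga$. If $\Phi,D\Phi,D^2\Phi$ are bounded by $Q'$ on that set, the controlled norm of $\Phi(y)$ is at most $CQ'Q^c$.
\item[(R3)] Suppose that $b=0$ and $|D^nV|\le C_nQ$ on a ball, for all $n\ge0$. For $Qt^\ga$ small, the flow $\psi_t$ is defined and smooth on the concentric ball of radius smaller by one, and $|D^n(\psi_t-\mathrm{Id})|\le C_n'Qt^\ga$. The maps $t^{-\ga}D^n(\psi_t-\mathrm{Id})$ depend continuously on $\bx$, uniformly in $t$, and $D\psi_t$ solves the linearized equation.
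\end{itemize}

\subsection{Compositions and the Leray projector}
For a smooth field $u$, we set throughout
$$N:=(1+\|u\|^2+\|\nabla u\|^2)^{1/2},\qquad M:=1+\|u\|_{H^2},\qquad Z:=1+\|\nabla u\|_\infty .$$
Ladyzhenskaya's inequality $\|v\|_4^2\ls\|v\|\,\|v\|_{H^1}$ and interpolation give, if $1+\|u\|\le R$,
\begin{equation}\label{lady}
\|u\|_4^2\ls RN,\qquad\|u\|_{W^{1,4}}^2\ls NM,\qquad N^2\ls RM .
\end{equation}

Let $\cA$ be the smallest algebra of maps $u\mapsto a(u)\in C^\infty(\T)$ which contains the compositions $\phi(\cdot,u)$, $\phi\in C_b^\infty$, and is stable under the entries of $P$. Let $\cL$ be the algebra of operators $L(u)$ generated by the entries of $P$ and the multiplications by elements of $\cA$. Vectors and matrices are treated entrywise. A family in $\cA$ or $\cL$ is \emph{bounded} if its members are built by the same operations from a bounded set of functions $\phi$. All estimates below are uniform over bounded families.

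The class $\cL$ is stable under adjoints and maps $\cA$ to $\cA$. By the Leibniz rule, $Da\in\cL$ for $a\in\cA$, and for $L\in\cL$ the derivative $DL[k]h$ is a finite sum of terms $L_1\big((L_2k)(L_3h)\big)$ with $L_j\in\cL$. Moreover,
\begin{equation}\label{leib}
\partial_l(a(u))=Da\,\partial_lu+a_l(u),\qquad\partial_l(Lh)=L\partial_lh+DL[\partial_lu]h+L_l'h,
\end{equation}
where $a_l\in\cA$ and $L_l'\in\cL$ collect the explicit derivatives in $\xi$. In particular, the $G_w$ with $|w|=n\ge1$ form a bounded family in $\cA$, and $DL[G_j]\in\cL$.

\begin{lemma}\label{lem:alg}
Let $a\in\cA$, $L\in\cL$, $\ep>0$, and $p,p_1,p_2\in(1,\infty)$ with $1/p=1/p_1+1/p_2$. Then
\begin{gather*}
\|a\|_p\ls1,\qquad\|a\|_\infty\ls Z^\ep,\qquad\|Lh\|_p\ls Z^\ep\|h\|_p,\qquad\|DL[k]h\|_p\ls Z^\ep\|k\|_{p_1}\|h\|_{p_2},\\
\|\nabla a\|\ls Z^\ep N,\qquad\|\Delta a\|\ls Z^\ep NM,\qquad\|\nabla(Lh)\|\ls Z^\ep\big(\|h\|_{H^1}+(NM)^{1/2}\|h\|_4\big).
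\end{gather*}
Moreover, as maps from $\cb_{3/2}$ to $H^1$ and to the bounded operators on $L^2$ respectively, $a$ and $L$ have derivatives of every order bounded by $CZ^2$. The constant depends on $a$, $L$ and the order, but the exponent does not.
\end{lemma}

\begin{proof}
By induction on the construction of $a$ and H\"older's inequality, $\|a\|_p\ls1$ and $\|\nabla a\|_p\ls Z$ for every $p\in(1,\infty)$. The Gagliardo--Nirenberg inequality gives $\|a\|_\infty\ls Z^{2/p}$ for every $p>2$. Since $\ep$ is arbitrary, the bounds on $Lh$ and $DL[k]h$ follow from the structure of these operators. The second line follows from \eqref{leib} and \eqref{lady}. For the last claim, differentiate repeatedly in $u$ and use the same bounds with $\ep$ small. The only other unbounded factor is the single $\partial_lu$ in \eqref{leib}.
\end{proof}

In particular $\|\Gamma(u)\|_p\ls1$, and \eqref{lady} yields
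\begin{equation}\label{bL2}
\|b(u)\|\ls RM\qquad\text{if }1+\|u\|\le R .
\end{equation}

\subsection{Local solutions}
A \emph{variation} of a smooth solution is its derivative $h$ with respect to the initial condition, in a direction of $\cb_\infty$.

\begin{proposition}\label{prop:loc}
Each $u_0\in\cb_\infty$ gives rise to a unique maximal smooth solution, which can be continued as long as its $\cb_r$ norms stay bounded. For each $r$, the following holds.
\begin{itemize}
\item[(a)] There is an exponent $m$, depending only on $\ga$ and on the integer part of $r$, such that if $Q\ge1+|u_s|_r$ and $0<t-s\le c_rQ^{-m}$, then
$$|u_t|_r+(t-s)^{1/2}|u_t|_{r+1}\le C_rQ,\qquad|h_t|_r+(t-s)^{1/2}|h_t|_{r+1}\le C_r|h_s|_r .$$
\item[(b)] For $r\ge1/2$, the solution exists on such an interval. There it is, in $\cb_r$, a differentiable function of $u_s$ and a continuous function of $(u_s,\bx)$.
\item[(c)] In $\cb_r$, $u$ solves \eqref{eq} and $h$ solves $dh=Db(u)h\,dt+DG_i(u)h\,dx^i$.
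\end{itemize}
\end{proposition}

\begin{proof}
Take $s=0$. In this proof, the exponents $m_j$ depend only on $\ga$ and $\lfloor r\rfloor$. Since $C^r$ is an algebra, the maps $(\zeta,v)\mapsto Pf_i(\cdot+\zeta,v)$ are smooth from $\R^2\times\cb_r$ to $\cb_r$, with all derivatives $O((1+|v|_r)^{m_1})$. The same is true for $\Gamma$. Let $\psi_t(\zeta,v)$ be the flow of these vector fields, with $\zeta$ as a parameter, and write $\psi_t(v)=\psi_t(0,v)$. By (R3), on a ball of radius $CQ$ and for $Q^{m_1}t^\ga$ small, $\psi_t(\zeta,v)-v$ and all its derivatives are $O(Q^{m_1}t^\ga)$. In particular $\psi_t$ is a diffeomorphism onto its image.

Write $u_t=\psi_t(v_t)$. For $t'<t$, the field $\psi_t(v_{t'})$ is the solution of the driftless equation started from $u_{t'}$. Hence
$$J^u_{tt'}=\psi_t(v_t)-\psi_t(v_{t'})-\int_{t'}^tb(u)+O(|t-t'|^{3\ga}).$$
As $D\psi_t$ is $\ga$-H\"older in time and $1<3\ga<1+\ga$, a path $u$ that is continuous in $\cb_\infty$ solves \eqref{eq} in $\cb_r$ if and only if $v$ is $C^1$ and $D\psi_t(v_t)\dot v_t=b(u_t)$.

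The flow commutes with translations: $\psi_t(v)(\cdot+\zeta)=\psi_t(\zeta,v(\cdot+\zeta))$. Differentiate this identity in $\zeta$, and put $\eta_l=(e_l,\partial_lv)$. With derivatives taken in $(\zeta,v)$, we obtain
$$\partial_l[\psi_t(v)]=D\psi_t\,\eta_l,\qquad\Delta[\psi_t(v)]=D_v\psi_t\,\Delta v+D^2\psi_t(\eta_l,\eta_l).$$
The equation therefore becomes $\dot v=\nu\Delta v+\mathcal N_t(v)$, where
$$\mathcal N_t(v):=(D_v\psi_t)^{-1}\big[\nu D^2\psi_t(\eta_l,\eta_l)-P\big(\psi_t^l\,D\psi_t\,\eta_l\big)+\Gamma(\psi_t)\big].$$
Consider the norm $\sup_{t\le T}(|v_t|_r+t^{1/2}|v_t|_{r+1})$ on continuous paths on $(0,T]$, and a ball of radius $CQ$ for this norm. Since $D^2\psi_t=O(Q^{m_1}t^\ga)$, on this ball
$$|\mathcal N_t(v_t)|_r\ls Q^{m_2}\big(t^\ga|v_t|_{r+1}^2+|v_t|_{r+1}+1\big)\ls Q^{m_3}t^{\ga-1},$$
and the derivative of $v\mapsto\mathcal N_t(v_t)$ obeys a bound of the same form. We have $|e^{t\nu\Delta}v|_{r+1}\ls t^{-1/2}|v|_r$ and
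$$\int_0^t\big(1+t^{1/2}(t-t')^{-1/2}\big)\,t'^{\,\ga-1}dt'\ls t^\ga.$$
So for $Q^{m_4}T^\ga$ small, the Duhamel map is a contraction from the ball into the ball of half the radius. Its fixed point is continuous in $\bx$. By the implicit function theorem, it is smooth in the initial condition and in the shift $\zeta$ of the coefficients, and its derivative in the initial condition has norm $O(1)$.

The fixed point with shift $\zeta$ and initial condition $u_0(\cdot+\zeta)$ is $v(\cdot+\zeta)$. Thus $v$ and $u$ are continuous in $\cb_\infty$ when $u_0\in\cb_\infty$, which gives existence for $r\ge1/2$. Conversely, for $r\le1/2$, any smooth solution gives a solution $v$ of the Duhamel equation, and a continuity argument shows that it stays in the ball. This proves uniqueness. It also identifies every smooth solution with the fixed point, for every $r$. The bounds (a) follow from those on $v$ and on its derivative, through $u=\psi_t(v)$ and $\partial_lu=D\psi_t\,\eta_l$. The equation for $h$ follows in the same way as that for $u$, since $(\psi_t,D\psi_t)$ is the flow of $(G_i(u),DG_i(u)h)$.
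\end{proof}

Since $m$ does not blow up as $r\downarrow0$, a bound in $H^1$ implies polynomial bounds in all norms.

\begin{lemma}\label{lem:poly}
Let $u$ be a smooth solution on $[\tau/4,\tau]$, on which $N\le\La$, and assume $\La^2\ge1/\tau$. For each $r$ there is $A_r$ such that, for $t\in[\tau/2,\tau]$,
$$|u_t|_r\ls\La^{A_r},\qquad|h_t|_r\ls\La^{A_r}\sup_{[\tau/4,\tau]}\|h\| .$$
\end{lemma}

\begin{proof}
Let $Q=1+\sup_{[t-\ell,t]}|u|_r$. Proposition \ref{prop:loc}(a), started at time $t-\min(\ell,c_rQ^{-m})$, gives
\begin{equation}\label{step}
|u_t|_{r+1}\ls\ell^{-1/2}Q^{1+m/2},\qquad|h_t|_{r+1}\ls\ell^{-1/2}Q^{m/2}\sup_{[t-\ell,t]}|h|_r .
\end{equation}
Let $m$ be the exponent for $r\in(0,1)$, and choose $\alpha\in(0,1)$ with $\alpha(1+m/2)\le1/2$. Since $H^1\subset B^0_{\infty,\infty}$, interpolation gives $1+|u|_\alpha\ls\La(1+|u|_{1+\alpha})^\alpha$. Put $s=\tau/4$ and $S=\sup_t(t-s)(1+|u_t|_{1+\alpha})<\infty$. With $r=\alpha$ and $\ell=(t-s)/2$, we have $Q\ls\La(S/\ell)^\alpha$, so \eqref{step} yields $S\ls\La^{1+m/2}S^{1/2}$. Hence $S\ls\La^{2+m}$. Iterating \eqref{step} on shrinking intervals, we bound each $|u|_r$ by a power of $\La$ on $[s',\tau]$, where $s'=\tau/3$.

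For $h$, the embedding $L^2\subset B^{-1}_{\infty,\infty}$ gives $|h|_r\ls\|h\|^{\ep}|h|_{r+1}^{1-\ep}$ with $\ep=1/(r+2)$. Put $S'=\sup_{t>s'}(t-s')^{1/(2\ep)}|h_t|_{r+1}$. Then \eqref{step} with $\ell=(t-s')/2$ gives $S'\ls\La^A(\sup\|h\|)^\ep S'^{\,1-\ep}$ for some $A$, and the claim follows.
\end{proof}

\subsection{A damped expansion}
Let $y$ solve $dy=b_t\,dt+V_i(y)\,dx^i$ on $[s,t]$. Let $\Phi_i:E\to\R$ be smooth, with derivatives bounded on bounded sets, uniformly in $i$. Define
$$\Phi_{wj}:=D\Phi_w\,V_j,\qquad\Psi_w:=D\Phi_w(y)\,b .$$

\begin{lemma}\label{lem:exp}
For $\la\ge1$ there are real paths $Y^w$, depending only on $\bx$, $\la$ and $s$, with
\begin{equation}\label{Y}
\sum_{|w|=n}|Y^w|\le C_n\la^{-n\ga},\qquad\sum_i|Y^i|\le C\varpi(1/\la),
\end{equation}
such that for every $K\ge3$,
\begin{equation}\label{exp}
\int_s^t\Phi_i(y)\,dx^i=\sum_{1\le|w|\le K}(-1)^{|w|-1}\Big\{Y^w_t\Phi_w(y_t)+\int_s^tY^w\big(\la\Phi_w(y)-\Psi_w\big)\Big\}+\cR .
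\end{equation}
If $Q$ is as in \emph{(R2)}, and the $\Phi_w$ with $|w|=K+1$ and their first two derivatives are bounded by $Q'$ on the same convex set, then $|\cR|\le C_KQ'Q^c\la^{-(K-2)\ga}$.
\end{lemma}

The proof is in Appendix A. We call the three types of terms in the braces of \eqref{exp} the \emph{boundary}, \emph{damping} and \emph{drift} terms.

\begin{remark}\label{rk}
We shall take $E=\cb_{3/2}$ or its square, and $\la$ at least a fixed positive power of a large parameter $\La$. By Lemma \ref{lem:poly} and the last claim of Lemma \ref{lem:alg}, we shall have $Q,Q'\le C_K\La^A$ on a suitable ball, with $A$ \emph{independent of $K$}. We can then fix $K$ so that $|\cR|\ls\La^{-1}$.
\end{remark}

\section{Existence of global smooth solutions}\label{sec:exi}

Because $\ga>1/3$, we have $1/\ga<2/(1-\ga)$. We can thus fix $\mu>0$ and $\ka\in(0,1/3)$ such that
\begin{equation}\label{mu}
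\ga\mu\ge1+3\ka,\qquad(1-\ga)\mu\le2-4\ka .
\end{equation}

\subsection{The energy controls all norms polynomially}

\begin{lemma}\label{lem:ens}
There is $\La_0$ with the following property. Suppose that $u$ and $\La\ge\La_0$ are as in Lemma \ref{lem:poly}, and that $1+\|u\|\le\La^\ka$ on $[\tau/4,\tau]$. Then for $\tau/2\le s<t\le\tau$,
\begin{equation}\label{ens}
\|\nabla u_t\|^2+\frac\nu2\int_s^t\|\Delta u\|^2\le\|\nabla u_s\|^2+C(t-s)\La^{4-3\ka}+C\La .
\end{equation}
\end{lemma}

\begin{proof}
Let $\Phi(u)=\|\nabla u\|^2$ and $\Phi_i=D\Phi\,G_i$. On the torus $\langle\Delta u,u\cdot\nabla u\rangle=0$, so $D\Phi(u)b(u)\le-\nu\|\Delta u\|^2+C$. We expand $\int\Phi_i\,dx^i$ by Lemma \ref{lem:exp} with $\la=\La^\mu$, and we treat $\cR$ by Remark \ref{rk}. By the Leibniz rule,
$$\Phi_w=\sum\langle\nabla G_{w'},\nabla G_{w''}\rangle,\qquad\Psi_w=-2\sum\langle DG_{w'}b,\Delta G_{w''}\rangle,$$
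where the sums run over the splittings of $w$ into two complementary subwords. By Lemma \ref{lem:poly}, $Z^\ep\ls\La^\ka$ for $\ep$ small. So Lemma \ref{lem:alg} and \eqref{bL2} give
$$|\Phi_w|\ls\La^{2+\ka},\qquad|\Psi_w|\ls\La^{1+2\ka}M^2 .$$
By \eqref{mu}, $\la^{-\ga}\le\La^{-1-3\ka}$ and $\la^{1-\ga}\le\La^{2-4\ka}$. Hence the boundary terms are $O(\La)$, and the damping terms are $O((t-s)\La^{4-3\ka})$. The drift terms are bounded by $C\La^{-\ka}\int_s^t(\La^{2\ka}+\|\Delta u\|^2)$, and their main part is absorbed when $\La$ is large.
\end{proof}

\begin{proposition}\label{prop:poly}
Let $u$ be a smooth solution on $[0,T]$, $T\le1$, with $1+\|u\|\le R$. Then for $0<t\le T$,
$$tN_t^2\le CR^{2/\ka},\qquad|u_t|_r\le C_r(R/t)^{C_r},\qquad\int_{t/2}^tM^2\le C_R/t .$$
\end{proposition}

\begin{proof}
Let $S$ be the maximum of $tN_t^2$ on $[0,T]$, attained at $\tau>0$. Suppose that $S\ge C_0R^{2/\ka}$, with $C_0$ large. Lemma \ref{lem:ens} applies with $\La^2=4S/\tau$, and $N_\tau^2=\La^2/4$. Put $\ell=400R^2/(\nu\La^2)$. Then $\ell\le\tau/2$, and $\ell\La^{4-3\ka}\ls\La^{2-\ka}$.

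By \eqref{ens} with $t=\tau$, we get $\|\nabla u_s\|^2\ge\La^2/10$ for all $s\in[\tau-\ell,\tau]$. Since $\|\Delta u\|\ge\|\nabla u\|^2/R$, it follows that
$$\frac\nu2\int_{\tau-\ell}^\tau\|\Delta u\|^2\ge\frac{\nu\ell\La^4}{200R^2}=2\La^2 .$$
But \eqref{ens} bounds this integral by $\La^2+C\La^{2-\ka}$, a contradiction. This proves the first bound. The other two follow from Lemmas \ref{lem:poly} and \ref{lem:ens}, with $\tau=t$ and $\La^2=CR^{2/\ka}/t$.
\end{proof}

\subsection{The energy estimate}

\begin{proposition}\label{prop:en}
There are $R_0$ and $C$ such that, if $u$ is a smooth solution on $[0,T]$, $T\le1$, with $1+\|u\|\le R$ and $R\ge R_0$, then
\begin{equation}\label{en}
\|u_T\|^2+\nu\int_0^T\|\nabla u\|^2\le\|u_0\|^2+CR^2\,T\log(R/T)+CR .
\end{equation}
\end{proposition}

\begin{proof}
Fix $\tau\le T$ and put $\La=R/\tau$. We work on $[\tau/2,\tau]$, where each $|u|_r$ is bounded by a power of $\La$, by Proposition \ref{prop:poly}. Choose $\ep$ such that $Z^\ep\ls\La^{1/100}$. The chain rule gives
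\begin{equation}\label{en0}
\tfrac12\,d\|u\|^2=\big(-\nu\|\nabla u\|^2+\langle u,\Gamma(u)\rangle\big)dt+\langle u,f_i(\cdot,u)\rangle\,dx^i,
\end{equation}
and $|\langle u,\Gamma(u)\rangle|\ls R$.

\smallskip\noindent\emph{Step 1: levels of the velocity.}
Let $\chi$ be smooth on $\R^2$, equal to $1$ for $|z|\le1$ and to $0$ for $|z|\ge2$. Let $\rho$ range over $\rho_0,2\rho_0,4\rho_0,\dots$, where $\rho_0=\La^{1/8}$. Set $\chi_{\rho_0}(z)=\chi(z/\rho_0)$, and $\chi_\rho(z)=\chi(z/\rho)-\chi(2z/\rho)$ for $\rho>\rho_0$. Define
$$F^\rho_i(\xi,z):=\chi_\rho(z)\,z\cdot f_i(\xi,z),\qquad\Phi_i^\rho(u):=\int_\T F_i^\rho(\xi,u(\xi))\,d\xi .$$
Then $\langle u,f_i(\cdot,u)\rangle=\sum_\rho\Phi^\rho_i(u)$. Only the first $O(\log\La)$ levels contribute, and they satisfy $\log\rho\ls\log\La$. Let $\mathsf m_\rho$ be the area of the set where $u\in\operatorname{supp}\chi_\rho$. Each $z$ lies in at most three of these supports, so
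\begin{equation}\label{levels}
\sum_\rho\rho^2\,\mathsf m_\rho\ls\rho_0^2+R^2 .
\end{equation}

Put $\si=1-\theta=\beta/(1-\beta)\in(1/2,1]$. We have $|F_i^\rho|\ls|z|$, and by (F)$_\beta$ the functions $\rho^{-\si}D_zF^\rho_i$ form a bounded family in $C_b^\infty$. For $|w|\ge2$, $\Phi_w^\rho$ is a sum of terms
$$\int_\T D_z^lF_i^\rho(\xi,u)(G_{w_1},\dots,G_{w_l})\,d\xi,\qquad l\ge1,$$
with nonempty words $w_j$. Therefore $\Phi^\rho_w=\rho^\si\int_\T a(u)$, with $a$ in a bounded family of $\cA$, and
\begin{equation}\label{Phi}
|\Phi_i^\rho|\ls\rho\,\mathsf m_\rho,\qquad|\Phi^\rho_w|\ls\rho^\si Z^\ep\,\mathsf m_\rho\quad(|w|\ge2).
\end{equation}

\smallskip\noindent\emph{Step 2: one time scale for each level.}
We expand $\int_{\tau/2}^\tau\Phi^\rho_i\,dx^i$ by Lemma \ref{lem:exp}, with
$$\la_\rho:=C_*\,\rho^{\si/\beta}\log\rho ,$$
and we denote the correctors by $Y^{\rho,w}$. Given $\eta>0$, \eqref{Y} shows that for $C_*$ large,
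\begin{equation}\label{Yrho}
\sum_i|Y^{\rho,i}|\le\eta\,\rho^{-\si},\qquad\sum_{2\le|w|\le K}|Y^{\rho,w}|\ls\rho^{-2\ga\si/\beta}\le\rho^{-\si-1/6}.
\end{equation}
The last inequality uses $2\ga/\beta>4/3$ and $\si>1/2$. Since $\la_\rho\ge\La^{1/8}$, Remark \ref{rk} applies, and the remainders add up to $O(\La^{-1}\log\La)$. Note also that
\begin{equation}\label{gain}
\sum_\rho\rho^{-1/6}Z^\ep\ls\La^{-1/48+1/100}\le\La^{-1/100}.
\end{equation}

\smallskip\noindent\emph{Step 3: boundary and damping terms.}
The boundary terms with $|w|=1$ add up to at most $C\rho_0^{-\si}\|u\|_1$. Those with $|w|\ge2$ are controlled by \eqref{Phi}--\eqref{gain}. Altogether they are $O(R\La^{-1/100})$.

By \eqref{Phi}--\eqref{gain} again, $\sum_w|Y^{\rho,w}\Phi^\rho_w|\ls\rho^{1-\si}\mathsf m_\rho$. The value of $\theta$ was chosen so that $\si/\beta+1-\si=2$. Hence, by \eqref{levels}, the integrands of the damping terms add up to at most
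$$C\sum_\rho\la_\rho\,\rho^{1-\si}\mathsf m_\rho\ls\sum_\rho\rho^2\log\rho\;\mathsf m_\rho\ls(\La^{1/4}+R^2)\log\La .$$

\smallskip\noindent\emph{Step 4: drift terms.}
For any smooth vector field $k$, an integration by parts and H\"older's inequality give
\begin{equation}\label{test}
|\langle k,b(u)\rangle|\le\nu\|\nabla k\|\,\|\nabla u\|+\|Pk\|_4\|u\|_4\|\nabla u\|+C\|k\|\ls\|\nabla k\|N+\|k\|_4N^2 .
\end{equation}
The terms with $|w|=1$ must be summed before they are estimated. Their sum is $\langle k_t(\cdot,u),b(u)\rangle$, where
$$k_t(\xi,z):=\sum_\rho Y^{\rho,i}_tD_zF^\rho_i(\xi,z).$$
By \eqref{Yrho} and the bounded overlap of the supports, $k_t$ and its first derivatives are bounded by $C\eta$, with $C$ independent of $C_*$ and $K$. So \eqref{test} bounds this sum by $C\eta N^2$. We now fix $\eta$ so that this is at most $\nu N^2/4$.

For $|w|\ge2$ we have $\Psi^\rho_w=\rho^\si\langle(Da)^*1,b(u)\rangle$, and $(Da)^*1$ lies in a bounded family of $\cA$. By \eqref{test} and Lemma \ref{lem:alg}, $|\Psi_w^\rho|\ls\rho^\si Z^\ep N^2$. By \eqref{Yrho} and \eqref{gain}, these terms add up to at most $C\La^{-1/100}N^2$. This is at most $\nu N^2/4$ if $R_0$ is large.

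\smallskip\noindent\emph{Step 5: conclusion.}
We insert these bounds into \eqref{en0} and use $N^2\le R^2+\|\nabla u\|^2$. This gives
$$\|u_\tau\|^2+\nu\int_{\tau/2}^\tau\|\nabla u\|^2\le\|u_{\tau/2}\|^2+C\tau\Big(R^2+(R/\tau)^{1/4}\Big)\log\frac R\tau+CR\Big(\frac\tau R\Big)^{1/100}.$$
Summing over $\tau=2^{-n}T$, $n\ge0$, we obtain \eqref{en}.
\end{proof}

\begin{corollary}\label{coro:smooth}
For every $u_0\in\cb_\infty$, the smooth solution exists on $[0,1]$ and satisfies the bounds of Theorem \ref{theo-exi}.
\end{corollary}

\begin{proof}
Proposition \ref{prop:en} can be started at any time, with the same constants. Suppose that $1+\|u\|$ passes from $R/2$ to $R$ in time $T$, without exceeding $R$. For $R$ large, \eqref{en} forces $T\log(R/T)\ge c$, hence $T\ge c'/\log R$. So passing from $2^{n-1}$ to $2^n$ takes a time at least $c''/n$. Starting below $2^{n_0}$, with $n_0$ large, only levels $2^n$ with $n\le Cn_0$ can be reached before time $1$. Thus $\|u_t\|\le C(2+\|u_0\|)^C$ on the interval of existence. Proposition \ref{prop:poly} then bounds every $|u_t|_r$, so the solution is global by Proposition \ref{prop:loc}. The bound on $\int\|\nabla u\|^2$ is \eqref{en}.
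\end{proof}

\section{Uniqueness and continuity of the solution}\label{sec:uni}

\subsection{The linearized equation}

\begin{proposition}\label{prop:lin}
Let $u$ be a smooth solution on $[0,1]$ with $\|u_0\|\le R$, and let $h$ be a variation of $u$. Then $\sup_{t\le1}\|h_t\|\le C_R\|h_0\|$.
\end{proposition}

\begin{proof}
Constants may depend on $R$. By Corollary \ref{coro:smooth}, $\sup\|u\|$ and $\int_0^1N^2$ are bounded. It is therefore enough to prove the claim on an interval $[0,\tau_0]$, with $\tau_0$ depending only on these bounds, and to iterate. Let $h_*=\sup_{[0,\tau_0]}\|h\|$, which we may normalize to $1$.

Let $\tau\le\tau_0$. On $[\tau/2,\tau]$, Proposition \ref{prop:poly} and Lemma \ref{lem:poly} give $N^2\ls1/\tau$ and $\int_{\tau/2}^\tau M^2\ls1/\tau$, and they bound $|u|_r$ and $|h|_r$ by powers of $1/\tau$. Choose $\ep$ such that $Z^\ep\ls\tau^{-\ka/2}$.

We consider $\Phi(u,h)=\|h\|^2$, along the vector fields $V_i=(G_i(u),DG_i(u)h)$. We have
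$$Db(u)h=\nu\Delta h-P(u\cdot\nabla h+h\cdot\nabla u)+D\Gamma(u)h,$$
so by Ladyzhenskaya's inequality,
\begin{equation}\label{lin0}
2\langle h,Db(u)h\rangle\le-\nu\|\nabla h\|^2+C(N^2+Z^\ep)\|h\|^2 .
\end{equation}
Set $\Phi_i=D\Phi\,V_i$. By induction, $\Phi_w=\langle h,L_wh\rangle$ with $L_w\in\cL$, since
$$L_{wj}=DL_w[G_j]+L_w\,DG_j+(DG_j)^*L_w .$$
Hence $|\Phi_w|\ls Z^\ep\|h\|^2$, and
$$\Psi_w=\langle h,DL_w[b]h\rangle+\langle(L_w+L_w^*)h,Db(u)h\rangle .$$
The first term is at most $CZ^\ep\|h\|_4^2\|b\|$. In the second, we integrate the Laplacian by parts, and we pair the convection terms in $L^4\times L^{4/3}$. Lemma \ref{lem:alg}, \eqref{lady} and \eqref{bL2} then give
\begin{equation}\label{lin1}
|\Psi_w|\ls Z^\ep\Big(\|h\|_{H^1}^2+M\|h\|\,\|h\|_{H^1}+(NM)^{1/2}\|h\|^{1/2}\|h\|_{H^1}^{3/2}\Big).
\end{equation}

Apply Lemma \ref{lem:exp} on $[\tau/2,\tau]$ with $\la=\tau^{-\mu/2}$. By Remark \ref{rk} with $\La=1/\tau$, the remainder is $O(\tau)$. By \eqref{mu},
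$$Z^\ep\la^{-\ga}\ls\tau^{1/2+\ka},\qquad\tau Z^\ep\la^{1-\ga}\ls\tau^\ka,$$
so the boundary and damping terms are $O(\tau^\ka)$. By \eqref{lin1} and Young's inequality, for $\tau_0$ small the drift terms are at most
$$\int_{\tau/2}^\tau\Big(\nu\|h\|_{H^1}^2+C\big(\tau^{1+2\ka}+\tau^{2+4\ka}N^2\big)M^2\|h\|^2\Big)\le\nu\int_{\tau/2}^\tau\|\nabla h\|^2+C\tau^{\ka}.$$
Together with \eqref{lin0}, and after undoing the normalization, this yields
$$\|h_\tau\|^2\le\|h_{\tau/2}\|^2+C\int_{\tau/2}^\tau N^2\|h\|^2+C\tau^\ka h_*^2 .$$
Sum over $\tau=2^{-n}t$, for $t\le\tau_0$, and apply Gronwall's lemma. We get $h_*^2\le C(\|h_0\|^2+\tau_0^\ka h_*^2)$, with $C$ independent of $\tau_0$. It remains to take $\tau_0$ small.
\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorems \ref{theo-exi} and \ref{theo-uni}]
Let $u_0,\tilde u_0\in\cb_\infty$ have $L^2$ norms at most $R$. The solutions issued from the segment $[u_0,\tilde u_0]$ are global and uniformly bounded in each $\cb_r$. By Proposition \ref{prop:loc}(b), they are differentiable along the segment. Proposition \ref{prop:lin} then gives
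\begin{equation}\label{lip}
\sup_{t\le1}\|u_t-\tilde u_t\|\le C_R\|u_0-\tilde u_0\| .
\end{equation}

Given $u_0\in\cH$, take $u_0^n\in\cb_\infty$ converging to $u_0$. By \eqref{lip}, the solutions $u^n$ converge in $C([0,1];\cH)$ to a path $u$. By Corollary \ref{coro:smooth} and interpolation, they converge in $C([s,1];\cb_r)$ for all $s>0$ and all $r$. By (R2), the bound on $J^{u^n}$ on $[s,1]$ is uniform in $n$. So $u$ is a solution, and it inherits the bounds of Theorem \ref{theo-exi}.

Any two solutions are smooth from time $s>0$ on, so \eqref{lip} applies to them from time $s$. Letting $s\downarrow0$ proves Theorem \ref{theo-uni}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo-conti}]
The constant in \eqref{lip} is uniform in $n$, so we may assume that $u_0^n=u_0\in\cb_\infty$. The solutions are then bounded in $\cb_{1/2}$ on $[0,1]$, uniformly in $n$. This follows from Proposition \ref{prop:loc}(a) for small times and from Theorem \ref{theo-exi} afterwards. Finitely many applications of Proposition \ref{prop:loc}(b) give the convergence.
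\end{proof}

\section{Appendix A: the damped expansion}

\begin{proof}[Proof of Lemma \ref{lem:exp}]
Let $S$ be the signature of $\bx$, given by Lyons' extension theorem \cite{Lyons}. Its level $n$ satisfies $|S^{(n)}_{t't}|\le C_n|t'-t|^{n\ga}$, and $S_{t''t}=S_{t't}\otimes S_{t''t'}$. For $t\ge s$ define
$$Y_t:=\int_0^\infty\la e^{-\la\ell}\,S_{t,(t-\ell)\vee s}\,d\ell .$$
Then $Y^\emptyset=1$, and $Y_s^w=0$ for $w\ne\emptyset$. The first bound in \eqref{Y} is immediate. The second follows from Jensen's inequality, because $\varpi$, extended by $1$ beyond $1$, is concave and nondecreasing.

For $\ell=t'-t>0$, the multiplicative property of $S$ gives
\begin{equation}\label{Ychen}
Y_{t'}=e^{-\la\ell}\,Y_t\otimes S_{t't}+\int_t^{t'}\la e^{-\la(t'-t'')}S_{t't''}\,dt'' .
\end{equation}
Expanding in $\ell$, we see that $Y$ solves the rough equation
$$dY^{wj}=Y^w\,dx^j-\la Y^{wj}\,dt .$$
Moreover, for $n\ge2$ and $\la\ell\le1$, \eqref{Ychen} gives
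$$|\delta Y^{(n)}_{t't}-Y^{(n-1)}_t\otimes\delta x_{t't}|\ls\la\ell\,\la^{-n\ga}+\la^{-(n-2)\ga}\ell^{2\ga}\ls\la^{-(n-2)\ga}\ell^{2\ga}.$$
For $\la\ell>1$, the same bound follows directly from \eqref{Y}. Likewise $|\delta Y^{(n-1)}_{t't}|\ls\la^{-(n-2)\ga}\ell^\ga$. So the controlled norm of $Y^{(K)}$ is $O(\la^{-(K-2)\ga})$.

Now set $\mathcal I_n:=\sum_{|w|=n}\int_s^tY^w\Phi_{wj}(y)\,dx^j$. The left-hand side of \eqref{exp} is $\mathcal I_0$. For $n\ge1$, the chain rule applied to $\sum_{|w|=n}Y^w\Phi_w(y)$ gives
$$\mathcal I_{n-1}+\mathcal I_n=\sum_{|w|=n}\Big\{Y^w_t\Phi_w(y_t)+\int_s^tY^w\big(\la\Phi_w(y)-\Psi_w\big)\Big\}.$$
The alternating sum of these identities is \eqref{exp}, with $\cR=(-1)^K\mathcal I_K$. The integrand of $\mathcal I_K$ is a product of two controlled paths, with norms $O(\la^{-(K-2)\ga})$ and $O(Q'Q^c)$ by (R2). The bound on $\cR$ follows from (R1).
\end{proof}

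\section{Appendix B: random drivers}

\begin{proof}[Proof of Corollary \ref{coro}]
Take $\beta=1/2$ if $H=1/2$, and fix $\ga\in(1/3,\beta)$. Let $\varrho_n$ be smooth mollifiers with supports shrinking to $0$ in $\R_+$. For each pair $(B^i,B^j)$, the lifts of the mollified paths converge to the canonical lift, in the $\ga$-H\"older rough path metric on bounded intervals and in every $L^p(\Omega)$ \cite[Section 15.5]{FV}. For $H=1/2$ this is the Stratonovich lift. Also, $\sup|\delta B^i_{ts}|/\varpi(t-s)$ over a unit interval is integrable. This follows from L\'evy's modulus of continuity if $H=1/2$, and from $\beta<H$ otherwise. Since $q\in\ell^1$, these properties pass to $x$ by summation. After extracting a subsequence, the convergence is almost sure.

Let $\Omega_0$ be the set of paths $\omega$ which have the modulus $\varpi$, up to a constant, on each unit interval, and for which the lifts of $\omega*\varrho_n$ converge on each bounded interval. It is a Borel set of full measure. Mollification commutes with shifts, so $\Omega_0$ is invariant, and the lift of $\vartheta_s\omega$ is the shifted lift of $\omega$.

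Define $\varphi$ by Theorem \ref{theo-exi}. The cocycle identity follows from uniqueness, and the Lipschitz and compactness properties from Theorems \ref{theo-uni} and \ref{theo-exi}. Mollification does not increase the modulus of continuity. Hence, by Theorem \ref{theo-conti}, $\varphi$ is the pointwise limit of the solution maps driven by $\omega*\varrho_n$. So it is measurable and adapted.

Let finally $H=1/2$ and $c_i=-q_i^2/2$. The Stratonovich lift is the It\^o lift plus $\frac12q_i^2\mathbf 1_{i=j}(t-s)$, and this term cancels the contribution of the $c_i$ to $J^u$. Test $J^u$ against a smooth field, sum over a partition of $[s,t]$ with $s>0$, and let the mesh tend to zero. The sum of the remainders vanishes in the limit, since $3\ga>1$. The It\^o area terms are orthogonal in $L^2(\Omega)$, with bounded coefficients, so their sum also vanishes. The first-order terms converge to the It\^o integral. Letting $s\downarrow0$, we find that $u$ is an adapted solution of \eqref{ito} with paths in $C(\R_+;\cH)\cap L^2_{\rm loc}(\R_+;H^1)$. The noise coefficient is Lipschitz on $\cH$, so such a solution is pathwise unique \cite{CM}. The case $c_i=0$ is the same, with the Stratonovich correction added to the drift.
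\end{proof}

\end{document}
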